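\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GD}{\Delta}
\newcommand{\GG}{\Gamma}
\newcommand{\GS}{\Sigma}
\newcommand{\Go}{\omega}
\newcommand{\Gl}{\lambda}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\newtheorem{lem}{Lemma}[subsection]
\renewcommand{\thelem}{\thesubsection.\Alph{lem}}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}
\title{Patchworking in barycentric coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25; Secondary 14M25}
\maketitle

\section*{Introduction}

This paper contains a short proof of Viro's Main Patchwork Theorem
\cite[4.3.A]{Vir06}. The theorem belongs to his dissertation of 1983.
It describes the hypersurface $\sum a_\Go t^{\nu(\Go)}x^\Go=0$, for
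small $t>0$, as glued from pieces which correspond to the domains of
linearity of a convex function $\nu$.

There are two proofs in \cite{Vir06}. The first treats $t$ as one more
variable. It establishes transversality to the boundary of the
resulting toric variety by means of a resolution of singularities, and
then moves the level $t=\mathrm{const}$ onto that boundary. The second
covers the torus, by induction on faces, with regions where one
truncation approximates the whole polynomial. Later accounts are due to
Risler \cite{Ris93}, to Gelfand, Kapranov and Zelevinsky
\cite[Ch.~11]{GKZ94} for triangulations, and to Itenberg and Shustin
\cite{IS03}, who also pass to $n+1$ variables and construct local
parametrizations of the hypersurface along the faces. Nakayama and Ogus
\cite{NO10} proved a general theorem on topological triviality of
degenerations written in polar coordinates. None of these results is
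used below.

The proof given here stays on the Newton polyhedron. Divide the
polynomial by a weighted sum of the absolute values of its monomials,
and take the weighted moment map for the coordinate. The result is a
function $F_t$ on a fixed compact space, and it makes sense for $t=0$
too. The zero set of $F_t$ is the chart of the polynomial, and the zero
set of $F_0$ is exactly the patchwork. As $t\to0$, the function $F_t$
tends to $F_0$ together with its derivatives \emph{along the cells} of
the subdivision; this comes from one application of the
Cauchy--Schwarz inequality. One explicit vector field then carries the
one zero set to the other. No resolution, local normal form, tubular
neighborhood, induction on faces or isotopy theorem is needed. Toric
varieties serve only to define charts.

Most of the ingredients are known. The weighted moment map comes from
\cite{GKZ94}; see also Zharkov \cite{Zha98}. Its inverse gives the
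maximum-entropy barycentric coordinates studied by Arroyo and Ortiz
\cite{AO06} and by Sukumar and Wets \cite{SW07}. Their degeneration to a
subdivision appears, in various forms, in \cite{AO06,GSZ10,STVR22}. So
Lemma~\ref{moment} is classical and Lemma~\ref{cont} is essentially
known; both are proved here. The isotopy is built by Moser's homotopy
method \cite{Mos65}, with a vector field akin to that of Kuo
\cite{Kuo69}. Tangency to strata is borrowed from the Thom--Mather
theory. What I have not seen elsewhere is Lemma~\ref{der} and the
deduction of the theorem from it.

The theorem is proved in its full generality: over $\R$ and over $\C$,
in any dimension, for any convex subdivision and any completely
nondegenerate patches, with the boundary of the charts and its
symmetries included. Section~\ref{s1} shows the idea on examples.
Sections~\ref{s2}--\ref{s4} hold the definitions and the proof.

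\tableofcontents

\section{Two pictures of patchworking}\label{s1}

Nothing in this Section is needed later.

\subsection{The case of two segments}
The polynomial $b_t=tx^{-1}-1+tx$ is patchworked from $x^{-1}-1$ and
$x-1$ by $\nu(\Go)=|\Go|$. As $t\to0$, its roots escape to $0$ and
$\infty$. To keep them in sight, take $x>0$ and place at the points
$-1,0,1$ masses $\Gl_{-1},\Gl_0,\Gl_1$ with sum $1$, proportional to
$tx^{-1},1,tx$. Use their center $p\in[-1,1]$ as a coordinate instead
of $x$. Then
$$\Gl_1-\Gl_{-1}=p,\qquad \Gl_{-1}\Gl_1=t^2\Gl_0^2,$$
and $b_t$ is a positive multiple of $F_t=\Gl_{-1}-\Gl_0+\Gl_1$. At
$t=0$ the masses are the usual barycentric coordinates in $[-1,0]$ or in
$[0,1]$, and $F_0=2|p|-1$. The zeros $\pm\sqrt{1/4-t^2}$ of $F_t$ tend to
the midpoints of the two segments.

The convergence $F_t\to F_0$ is uniform, but it is not $C^1$, because
$F_0$ has a corner at $0$. Here this does no harm, since $F_0(0)\ne0$.
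In higher dimensions the zero set of $F_0$ crosses the walls of the
subdivision. We shall therefore differentiate, near a wall, only in
directions parallel to it. Nondegeneracy of the patches says precisely
that these directions suffice.

\subsection{The case of a triangulation}
Let a polygon be triangulated, and let the coefficients be $a_\Go=\pm1$
at the vertices and zero elsewhere. The limit masses are again the usual
barycentric coordinates. In the quadrant with signs $y$, the function
$F_0$ is linear on each triangle and takes the values $a_\Go y^\Go=\pm1$
at the vertices. Its zero set consists of the midlines which separate
opposite signs. This is the broken line of combinatorial patchworking.

\section{Charts}\label{s2}

\subsection{Notation}
We mostly keep the notation of \cite{Vir06}. The field $K$ is $\R$ or
$\C$. Put $K\R^n=(K\smallsetminus0)^n$ and
$U=\{y\in K^n\mid |y_1|=\dots=|y_n|=1\}$.

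A \emph{polyhedron} is the convex hull of a finite subset of $\Z^n$; its
dimension may be less than $n$. It is counted among its own faces. For a
polyhedron $\GG$, let $\Int\GG$ be its relative interior and $T_\GG$ the
vector space parallel to it, and put
$$U_\GG=\{z\in U\mid z^\Go=1\text{ for all }\Go\in T_\GG\cap\Z^n\}.$$

For a Laurent polynomial $a=\sum a_\Go x^\Go$ over $K$ we write $\GD(a)$
for its Newton polyhedron and $a^\GG=\sum_{\Go\in\GG}a_\Go x^\Go$ for its
truncation to $\GG$. It is \emph{completely nondegenerate} if, for each
face $\GG$ of $\GD(a)$, the truncation $a^\GG$ has no singular zero in
$K\R^n$.

\subsection{The moment map}
Let $B\subset\Z^n$ be a finite set with convex hull $\GG$, and let
$w_\Go>0$ for $\Go\in B$. For $u\in\R^n$ put
\begin{equation}\label{gibbs}
\pi_\Go(u)=\frac{w_\Go e^{u\cdot\Go}}{\sum_{\eta\in B}w_\eta e^{u\cdot\eta}},
\qquad m(u)=\sum_{\Go\in B}\pi_\Go(u)\,\Go\in\Int\GG .
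\end{equation}
These depend only on the orthogonal projection of $u$ to $T_\GG$.

\begin{lem}[Birch \cite{Bir63}, Atiyah \cite{Ati82}]\label{moment}
The map $m:T_\GG\to\Int\GG$ is a diffeomorphism.
\end{lem}

\begin{proof}
Take $p\in\Int\GG$. The function $\log\sum w_\Go e^{u\cdot(\Go-p)}$ on
$T_\GG$ has gradient $m(u)-p$. Its Hessian is the form
$v\mapsto\sum\pi_\Go(u)\bigl(v\cdot(\Go-m(u))\bigr)^2$, which is positive
definite on $T_\GG$. The function tends to $+\infty$ with $|u|$, because
$\max_\Go u\cdot(\Go-p)\ge\varepsilon|u|$ for some $\varepsilon>0$. So it
has exactly one critical point. Thus $m$ is a bijection with invertible
differential.
\end{proof}

\subsection{Charts of Laurent polynomials}\label{charts}
Let $K\GD$ be the toric variety of a polyhedron $\GD$ and $\R_+\GD$ its
nonnegative part. We need only their standard description, see
\cite[3.1, 3.4, 4.1]{Ful93}. The monomials $x^\Go$, $\Go\in\GD\cap\Z^n$,
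taken up to a common factor, define a continuous map of $K\GD$ to a
projective space. An element $y\in U$ acts on $K\GD$ and multiplies
$x^\Go$ by $y^\Go$. The space $\R_+\GD$ is compact and is the disjoint
union of sets $O_\GG$, one for each face $\GG$. The set $O_\GG$ is
parametrized bijectively by $u\in T_\GG$, so that $x^\Go=e^{u\cdot\Go}$
for $\Go\in\GG$ and $x^\Go=0$ for the other $\Go$. If $\GD(a)=\GD$, the
hypersurface $V_{K\GD}(a)$ has the equation $\sum a_\Go x^\Go=0$
(cf.\ Remark~\ref{closure}).

Choose weights $w_\Go\ge0$, $\Go\in\GD\cap\Z^n$, positive at the vertices
of $\GD$. The map
$$M_w:\R_+\GD\to\GD,\qquad
M_w(x)=\frac{\sum w_\Go x^\Go\,\Go}{\sum w_\Go x^\Go},$$
is continuous. By \ref{moment} it takes each $O_\GG$ bijectively to
$\Int\GG$, so it is a homeomorphism. The set
$$\{(p,y)\in\GD\times U\mid y\cdot M_w^{-1}(p)\in V_{K\GD}(a)\}$$
will be called a \emph{moment chart} of $a$.

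Call an isotopy of $\GD\times U$ \emph{admissible} if it starts at the
identity and, for each face $\GG$, maps $\GG\times U$ onto itself and
commutes there with the action of $U_\GG$ on the second factor. A
\emph{$K$-chart} of $a$ is the image of a moment chart under an admissible
isotopy. The choice of weights is immaterial, since moving them along a
segment gives an admissible isotopy $M_{w(\tau)}M_{w(0)}^{-1}\times\id$.

\begin{rem}
In \cite[3.3]{Vir06} a chart is determined up to homeomorphisms which
preserve each $\GG\times y$ and commute with $U_\GG$ over $\GG$. For
$K=\R$ an admissible isotopy has these properties. For $K=\C$ one has to
read $\GG\times U$ in place of $\GG\times y$, as is done in \cite{IS03}
and \cite[Theorem 2.1]{Arn20}. Otherwise the theorem would fail already
for $1+x^2+tx^3$: this polynomial has no purely imaginary root, while its
patch $1+x^2$ has two.
\end{rem}

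\section{Barycentric coordinates of a convex subdivision}\label{s3}

\subsection{Cells and coordinates}\label{cells}
Let $\GD$ be a polyhedron and $\nu:\GD\to\R$ a convex piecewise linear
function whose maximal domains of linearity are polyhedra
$\GD_1,\dots,\GD_s$. (This is the content of conditions (1) and (2) of
\cite[4.1]{Vir06}. We do not need $\nu$ to be nonnegative or integral.)
The faces of the $\GD_i$ are called \emph{cells}. They are the
projections of the bounded faces of the epigraph of $\nu$. Hence their
interiors partition $\GD$, each face of $\GD$ is a union of cells, and
for each cell there is an affine function $\ell\le\nu$ which equals $\nu$
exactly on that cell.

Fix a set $A\subset\GD\cap\Z^n$ containing the vertices of all cells.
\emph{Barycentric coordinates} of $p\in\GD$ are numbers $\mu_\Go\ge0$,
$\Go\in A$, with $\sum\mu_\Go=1$ and $\sum\mu_\Go\Go=p$. They satisfy
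$\sum\mu_\Go\ell(\Go)=\ell(p)$ for every affine function $\ell$. It
follows that they are supported in the smallest face of $\GD$ containing
$p$, and that
\begin{equation}\label{jensen}
\sum\mu_\Go\nu(\Go)\ge\nu(p),
\end{equation}
with equality if and only if they are supported in the smallest cell
containing $p$.

We single out barycentric coordinates $\Gl(p,t)$ for each $p\in\GD$ and
$t\in[0,1]$.
\begin{itemize}
\item If $t>0$, let $\GG(p,t)$ be the smallest face of $\GD$ containing
$p$, and let $w_\Go=t^{\nu(\Go)}$.
\item If $t=0$, let $\GG(p,0)$ be the smallest cell containing $p$, and
let $w_\Go=1$.
\end{itemize}
In both cases $p\in\Int\GG(p,t)$. Apply \eqref{gibbs} to
$B=A\cap\GG(p,t)$, and put $\Gl_\Go(p,t)=\pi_\Go(m^{-1}(p))$ for
$\Go\in B$ and $\Gl_\Go(p,t)=0$ for $\Go\notin B$. Thus
\begin{equation}\label{loglin}
\log\Gl_\Go(p,t)=\log w_\Go+(\text{an affine function of }\Go)
\qquad\text{for }\Go\in A\cap\GG(p,t).
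\end{equation}
For fixed $t$, the map $\Gl$ is smooth on $\Int\GG(p,t)$ by \ref{moment}.
In particular, it is smooth on the interior of every cell.

\subsection{Continuity}

\begin{lem}\label{cont}
The map $\Gl$ is continuous on $\GD\times[0,1]$.
\end{lem}

\begin{proof}
Fix $(p,t)$ and write $\Gl=\Gl(p,t)$, $\GG=\GG(p,t)$. It suffices to show
that $\Gl^k=\Gl(p_k,t_k)$ tends to $\Gl$ whenever $(p_k,t_k)$ tends to
$(p,t)$ within the dense set $\Int\GD\times(0,1]$. By compactness we may
assume that $\Gl^k$ has a limit $\mu$. Both $\Gl$ and $\mu$ are
barycentric coordinates of $p$, so $\Gl-\mu$ annihilates affine
functions. Hence \eqref{loglin} gives
\begin{equation}\label{pair}
\sum_{\Go\in A}(\Gl_\Go-\mu_\Go)\log\Gl^k_\Go=\delta\,|\log t_k|,
\qquad\text{where }\delta=\sum_{\Go\in A}(\mu_\Go-\Gl_\Go)\nu(\Go).
\end{equation}
On the left, the terms with $\mu_\Go=0<\Gl_\Go$ tend to $-\infty$, and all
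the others have finite limits. So the left side is bounded above.

If $t>0$, then $\mu$ is supported in the face $\GG$. If $t=0$, then
$\delta\ge0$ by \eqref{jensen}, while $|\log t_k|\to\infty$. Therefore
$\delta=0$, and again $\mu$ is supported in $\GG$. In both cases the
right side of \eqref{pair} has a finite limit, which by \eqref{loglin}
equals $\sum_{\Go\in A\cap\GG}(\Gl_\Go-\mu_\Go)\log\Gl_\Go$. So no term on
the left tends to $-\infty$, that is, $\mu_\Go>0$ on $A\cap\GG$. In the
limit we get
$$\sum_{\Go\in A\cap\GG}(\Gl_\Go-\mu_\Go)(\log\Gl_\Go-\log\mu_\Go)=0.$$
Since the logarithm is strictly increasing, $\mu=\Gl$.
\end{proof}

\subsection{Derivatives along a cell}
The \emph{star} of a cell $\GG$ is the set
$\St\GG=\{p\in\GD\mid\GG(p,0)\supset\GG\}$. It is open in $\GD$, its
complement being the union of the cells that do not contain $\GG$. If
$p\in\St\GG$, then $\GG\subset\GG(p,t)$ for every $t$. So the derivative
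$\partial_v\Gl(p,t)$ with respect to $p$ exists for every $v\in T_\GG$.

\begin{lem}\label{der}
If $\GG$ is a cell and $v\in T_\GG$, then $\partial_v\Gl$ is continuous
on $\St\GG\times[0,1]$.
\end{lem}

\begin{proof}
Differentiating \eqref{loglin} and the definition of barycentric
coordinates, we see that $d=\partial_v\Gl(p,t)$ has two properties:
\begin{enumerate}
\item[(i)] there is an affine function $\ell$ with
$d_\Go=\Gl_\Go\ell(\Go)$ for all $\Go\in A$;
\item[(ii)] $\sum d_\Go=0$ and $\sum d_\Go\Go=v$.
\end{enumerate}
They determine $d$. Indeed, the difference of two solutions has the form
$\Gl_\Go\ell(\Go)$ and annihilates all affine functions, $\ell$ among
them. So $\sum\Gl_\Go\ell(\Go)^2=0$, and the difference vanishes.

Since $v\in T_\GG$, we can fix a solution $c$ of (ii) supported in
$A\cap\GG$. Then $c-d$ annihilates the function $\ell$ of (i), and by the
Cauchy--Schwarz inequality
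$$E:=\sum_{\Go\in A}\Gl_\Go\ell(\Go)^2
=\sum_{\Go\in A\cap\GG}c_\Go\ell(\Go)
\le E^{1/2}\Bigl(\sum_{\Go\in A\cap\GG}c_\Go^2/\Gl_\Go\Bigr)^{1/2}.$$
As $d_\Go^2\le\Gl_\Go E$, this gives
\begin{equation}\label{bound}
d_\Go^2\le\Gl_\Go\sum_{\eta\in A\cap\GG}c_\eta^2/\Gl_\eta
\qquad\text{for all }\Go\in A.
\end{equation}
The denominators are positive on $\St\GG\times[0,1]$, and by \ref{cont}
the right side is continuous there.

Now let $(p_k,t_k)\to(p,t)$ in $\St\GG\times[0,1]$. By \eqref{bound} the
vectors $\partial_v\Gl(p_k,t_k)$ are bounded, and any partial limit $d'$
of them vanishes outside the support $B$ of $\Gl(p,t)$. On $B$ the
function $d'_\Go/\Gl_\Go(p,t)$ is a limit of restrictions of affine
functions. These restrictions form a linear subspace of $\R^B$, so the
limit is one of them. Thus $d'$ satisfies (i) and (ii) at $(p,t)$, and
$d'=\partial_v\Gl(p,t)$.
\end{proof}

\section{Patchworking}\label{s4}

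\subsection{Patchworking polynomials and charts}
Let $\GD,\GD_1,\dots,\GD_s$ and $\nu$ be as in Section~\ref{cells}. Let
$a_1,\dots,a_s$ be Laurent polynomials over $K$ with $\GD(a_i)=\GD_i$,
such that $a_i$ and $a_j$ have the same truncation to $\GD_i\cap\GD_j$.
They are the truncations $a^{\GD_i}$ of a single polynomial
$a=\sum a_\Go x^\Go$ with $\GD(a)=\GD$. Their \emph{patchwork} by $\nu$ is
$$b_t(x)=\sum a_\Go t^{\nu(\Go)}x^\Go,\qquad t>0.$$
A subset of $\GD\times U$ is a \emph{patchwork of $K$-charts} of
$a_1,\dots,a_s$ if it has the form $\upsilon_1\cup\dots\cup\upsilon_s$,
where $\upsilon_i\subset\GD_i\times U$ is a $K$-chart of $a_i$.

Take for $A$ any subset of $\GD\cap\Z^n$ which contains all $\Go$ with
$a_\Go\ne0$. For $t\in[0,1]$ define
$$F_t:\GD\times U\to K,\qquad
F_t(p,y)=\sum_{\Go\in A}a_\Go\,\Gl_\Go(p,t)\,y^\Go .$$

\begin{lem}\label{dict}
{\rm(1)} For $t>0$ the zero set of $F_t$ is a moment chart of $b_t$. The
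zero set of $F_0$ in $\GD_i\times U$ is a moment chart of $a_i$.

{\rm(2)} Let $t>0$, let $\GG$ be a face of $\GD$ and $f=b_t^\GG$; or let
$t=0$, let $\GG$ be a cell and $f=a^\GG$. Then $f$ has no singular zero
in $K\R^n$ if and only if $0\in K$ is a regular value of $F_t$ on
$\Int\GG\times U$.
\end{lem}

\begin{proof}
(1) Take the weights $w_\Go$ of Section~\ref{cells} on $A$, and zero
weights outside $A$. If $t>0$, $x\in\R_+\GD$ and $p=M_w(x)$, then
$\Gl_\Go(p,t)$ is proportional to $w_\Go x^\Go$. So the equation
$F_t(p,y)=0$ reads $\sum a_\Go t^{\nu(\Go)}x^\Go y^\Go=0$. For $t=0$ the
same holds with $\GD_i$ in place of $\GD$ and $1$ in place of
$t^{\nu(\Go)}$, because the cells in $\GD_i$ are its faces.

(2) Write $x\in K\R^n$ as $(y_1e^{u_1},\dots,y_ne^{u_n})$ with $y\in U$.
By \ref{moment} for $B=A\cap\GG$, the map $x\mapsto(m(u),y)$ is a
submersion of $K\R^n$ onto $\Int\GG\times U$. Its composition with $F_t$
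is $f(x)/\sum_{\Go\in B}w_\Go|x^\Go|$. At a zero, the differential of this
quotient is a positive multiple of $df$. Being $K$-linear, $df$ is
surjective if and only if it is nonzero.
\end{proof}

\subsection{The Main Patchwork Theorem}

\begin{thm}[Viro]\label{main}
Suppose that $a_1,\dots,a_s$ are completely nondegenerate. Then there is
$t_0>0$ with the following property: for every $t\in(0,t_0]$ the
polynomial $b_t$ is completely nondegenerate and has a $K$-chart which is
a patchwork of $K$-charts of $a_1,\dots,a_s$.

More precisely, there is an admissible isotopy of $\GD\times U$ which
preserves $\GG\times U$ for every cell $\GG$ and takes $F_0^{-1}(0)$ onto
$F_t^{-1}(0)$.
\end{thm}

\begin{proof}
The inverse of an admissible isotopy is admissible. So by \ref{dict}(1)
the second assertion shows that $F_0^{-1}(0)$ is both a $K$-chart of $b_t$
and a patchwork of $K$-charts of the $a_i$. It remains to construct the
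isotopy and to check that $b_t$ is completely nondegenerate. The
manifolds $\Int\GG\times U$, where $\GG$ is a cell, will be called
\emph{strata}. Each $F_t$ is smooth on each stratum.

\smallskip
\emph{Step 1. Directions.}
Consider the following vector fields $X$ on $\GD\times U$: the fields
$\varphi(p)v$, where $v\in T_\GG$ for some cell $\GG$ and $\varphi$ is a
smooth function on $\R^n$ with $\GD\cap\supp\varphi\subset\St\GG$; and, if
$K=\C$, the $n$ angular fields of the torus $U$. They have three
properties.
\begin{enumerate}
\item[(a)] In a neighborhood of any point of a stratum $\Int\GS\times U$,
the $\GD$-component of $X$ is parallel to $\GS$. Indeed, if the point lies
over $\supp\varphi$, then $\GS\supset\GG$; if not, $X$ vanishes near it.
In particular, $X$ is tangent to all strata.
\item[(b)] The derivative $XF_t$, like $F_t$ itself, is continuous in
$(p,y,t)\in\GD\times U\times[0,1]$. This follows from \ref{cont} and
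\ref{der}.
\item[(c)] At each point these fields span the tangent space of the
stratum.
\end{enumerate}
Every cell $\GG$ is a face of some $\GD_i$, so $a^\GG=a_i^\GG$ has no
singular zero. By \ref{dict}(2) and (c), at each zero of $F_0$ there are
one or two of our fields whose derivatives $XF_0$ span $K$ over $\R$. By
(b) they do so in a neighborhood of that zero. Since $F_0^{-1}(0)$ is
compact, we can fix fields $X_1,\dots,X_r$ such that $X_1F_0,\dots,X_rF_0$
span $K$ at every zero of $F_0$.

\smallskip
\emph{Step 2. Choice of $t_0$.}
Regard $K$ as a real Euclidean space. For $\tau\in[0,1]$ put
$G=(1-\tau)F_0+\tau F_t$, and at each point of $\GD\times U$ define linear
maps
$$D:\R^r\to K,\quad D\xi=\sum\xi_j\,X_jG,\qquad
Q=DD^*+|G|^2\id:K\to K,$$
where $D^*$ is the adjoint of $D$. The operator $Q$ is invertible if and
only if $G\ne0$ or $D$ is surjective. By Step~1 this holds everywhere when
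$t=0$. By (b), $Q$ is continuous in $(p,y,\tau,t)$. So by compactness
there is $t_0\in(0,1]$ such that $Q$ is invertible for all $p,y,\tau$ and
all $t\le t_0$. Fix $t\in(0,t_0]$.

For $\tau=1$ we find that $F_t$ has surjective differential along the
stratum at each of its zeros. Every stratum lies in $\Int\GG\times U$ for
some face $\GG$ of $\GD$. Hence $b_t$ is completely nondegenerate by
\ref{dict}(2).

\smallskip
\emph{Step 3. The flow.}
Define a vector field depending on the time $\tau$ by
\begin{equation}\label{field}
W=\sum\xi_jX_j,\qquad \xi=-D^*Q^{-1}(F_t-F_0).
\end{equation}
It is continuous on the compact space $\GD\times U\times[0,1]$, and it is
smooth on each stratum and tangent to it. By (a), a trajectory which lies
in a stratum at some moment lies in that stratum at all nearby moments.
As an interval is connected, each trajectory stays in one stratum. So the
theorem on smooth differential equations, applied in the strata, shows
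that through every point at every moment there passes a unique local
trajectory. Since $W$ is bounded, a trajectory has a limit at an end of
its interval and can be continued from there. Thus all trajectories are
defined on $[0,1]$, and the flow $H_\tau$ from time $0$ to time $\tau$ is a
bijection of $\GD\times U$ preserving the strata.

The flow is continuous. Indeed, let $q_k\to q$. The trajectories
$\tau\mapsto H_\tau(q_k)$ are uniformly Lipschitz, and any uniform partial
limit of them is a trajectory of the continuous field $W$ starting at $q$.
By uniqueness and the Arzel\`a--Ascoli theorem they converge uniformly to
$\tau\mapsto H_\tau(q)$. Since $\GD\times U$ is compact, $H_\tau$ is an
isotopy.

\smallskip
\emph{Step 4. Zeros go to zeros.}
Along a trajectory,
$$\frac{dG}{d\tau}=(F_t-F_0)+D\xi=(Q-DD^*)Q^{-1}(F_t-F_0)
=|G|^2Q^{-1}(F_t-F_0).$$
Hence $|dG/d\tau|\le C|G|$ for some constant $C$, and along a trajectory
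$G$ vanishes either identically or nowhere. So $H_1$ takes $F_0^{-1}(0)$
onto $F_t^{-1}(0)$.

\smallskip
\emph{Step 5. Symmetries.}
Let $\GG$ be a face of $\GD$. The set $\GG\times U$ is a union of strata,
so $H_\tau$ preserves it. Take $z\in U_\GG$. The number $\chi=z^\Go$ is the
same for all $\Go\in A\cap\GG$, and $|\chi|=1$. On $\GG\times U$ the map
$(p,y)\mapsto(p,zy)$ multiplies both $F_0$ and $F_t$ by $\chi$ and
preserves the fields $X_j$. It therefore replaces $D$ by $\chi D$ and $Q$
by $\chi Q\chi^{-1}$, and leaves $\xi$ in \eqref{field} unchanged. So it
preserves $W$ and commutes with $H_\tau$. The isotopy is admissible.
\end{proof}

\subsection{Comments on the theorem}

\begin{rem}
The variety $K\GD$ is the quotient of $\GD\times U$ in which $U_\GG$ is
factored out over each face $\GG$. An admissible isotopy descends to this
quotient. So the pair $(K\GD,V_{K\GD}(b_t))$ is homeomorphic, with the
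torus orbits preserved, to the quotient of the pair
$(\GD\times U,F_0^{-1}(0))$.
\end{rem}

\begin{rem}
Formula \eqref{field} gives two more properties of the isotopy. First,
$|W|\le C\max|F_t-F_0|$ with $C$ independent of $t\le t_0$, so the isotopy
tends uniformly to the identity as $t\to0$. Second, if $K=\C$ and the
coefficients are real, the isotopy commutes with complex conjugation,
because the map $(p,y)\mapsto(p,\bar y)$ conjugates $G$ and takes each
$X_j$ to $\pm X_j$.
\end{rem}

\begin{rem}\label{closure}
In \cite{Vir06} the hypersurface $V_{K\GD}(a)$ is introduced as the
Zariski closure of its part in the open orbit. Over $\C$ this agrees with
the equation of Section~\ref{charts}, since that equation vanishes
identically on no orbit. Over $\R$ one may take either the real points of
the complex closure or the closure of the real points. For a completely
nondegenerate $a$ the results coincide. To see this, form $F_0$ for the
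subdivision of $\GD(a)$ with $\nu=0$, and let $F_0(p,y)=0$. By
\ref{dict}(2) the function $F_0(\,\cdot\,,y)$ takes both signs in any open
ball about $p$. By continuity it takes both signs on the intersection of
the ball with $\Int\GD(a)$. This intersection is convex, so it contains a
zero.
\end{rem}

\end{document}
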